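\documentclass[10pt,reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{\bf Remark}

\newcommand\bD{\mathbb{D}}
\newcommand\bE{\mathbb{E}}
\newcommand\bH{\mathbb{H}}
\newcommand\bL{\mathbb{L}}
\newcommand\bP{\mathbb{P}}
\newcommand\bR{\mathbb{R}}
\newcommand\bS{\mathbb{S}}
\newcommand\bZ{\mathbb{Z}}
\newcommand\tE{\widetilde{\mathbb{E}}}
\newcommand\tP{\widetilde{\mathbb{P}}}
\newcommand\cF{\mathcal{F}}
\newcommand\cK{\mathcal{K}}
\newcommand\cL{\mathcal{L}}
\newcommand\cR{\mathcal{R}}
\newcommand\cT{\mathcal{T}}
\newcommand\cX{\mathcal{X}}
\newcommand\cY{\mathcal{Y}}
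\newcommand\frH{\mathfrak{H}}

\begin{document}

\title[The sharp range of weights for SPDEs]{The sharp range of weights in the Neumann problem for stochastic partial differential equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider second-order stochastic partial differential equations with gradient noise in the half space, with random coefficients that depend measurably on time. We find the exact range of weights for which the Neumann problem is well posed in weighted Sobolev spaces of arbitrary order. Its lower endpoint is given by a moment exponent for a Brownian motion above a Brownian wall. The range is strictly larger than the known one whenever gradient noise is present, and it is also valid for the Dirichlet problem. The same exponents determine a number $\nu_*>0$ such that, for smooth data, solutions of the Neumann problem are $C^{1+\nu}$ up to the boundary for $\nu<\nu_*$, and in general not for $\nu>\nu_*$.
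\end{abstract}

\maketitle

\section{Introduction}

Noise that acts on the gradient moves the solution of a stochastic partial differential equation (SPDE) back and forth against the boundary, and this makes the solution rougher there. We measure this loss exactly for the Neumann problem
\begin{equation} \label{maineq}
\begin{cases}
du = \left(a^{ij}(t)D_{ij}u+f(u)\right)dt + \left(\sigma^{ik}(t)D_iu+g^k(u)\right)dw_t^k,\quad t>0,\ x\in\bR^d_+,\\
D_du|_{x_d=0}=0,\\
u(0,\cdot)=u_0,
\end{cases}
\end{equation}
where $\bR^d_+=\{x_d>0\}$, the $w^k$ are independent Wiener processes, and the coefficients are predictable and independent of $x$.

Kim and Ryu \cite{KR} recently developed a Sobolev theory for \eqref{maineq} with the weight $x_d^{\theta-d}$. A smaller $\theta$ means better behavior at the boundary. Their main result \cite[Theorem 2.7]{KR} gives well-posedness for $p\geq2$ and
\begin{equation} \label{old}
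d-1+p-\frac{p}{1+(p-1)\rho}<\theta<d-1+p,
\end{equation}
where $\frac12\sigma\sigma^*\leq\rho a$ and $\rho\in[0,1)$. (In their notation, $\rho=1-\delta_1$.) For general $\rho$ they deduce $C^{1-\varepsilon}$ regularity up to the boundary. The range \eqref{old} comes from the Dirichlet theory of Krylov and Lototsky \cite{KL}, and it also appears in the theory for $C^1$ domains \cite{Ki}. The sharp range for the Dirichlet problem, and its optimal boundary regularity, are recorded as open in \cite{KR}.

Our goal is to settle both questions for equations with $x$-independent coefficients. We prove that the sharp range is
\begin{equation} \label{theta}
d-1+p-\lambda_p(\rho)<\theta<d-1+p.
\end{equation}
Here $\rho$ only has to bound the noise in the normal direction, and $\lambda_p(\rho)$ is defined by
\begin{equation*}
\bE\Big[\bP\big(x+\sqrt{\rho}\,W_s+\sqrt{1-\rho}\,B_s>0\text{ for all }s\leq1\,\big|\,W\big)^p\Big]=x^{\lambda_p(\rho)+o(1)},\quad x\downarrow0,
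\end{equation*}
with independent Wiener processes $W$ and $B$. We have $\lambda_2(\rho)=\pi/\arccos(-\rho)$. For $\rho>0$, the interval \eqref{theta} is strictly longer than \eqref{old} for every $p\geq2$. Its length grows like $\frac{1-\rho}{2\rho}\log p$, while that of \eqref{old} stays below $1/\rho$. This growth raises the boundary regularity above $C^1$. The optimal H\"older exponent is $1+\nu_*(\rho)$ for the Neumann problem and $\nu_*(\rho)$ for the Dirichlet problem, where
\begin{equation} \label{nustar}
\nu_*(\rho):=\sup_{p\geq2}\frac{\lambda_p(\rho)-2}{p}>0.
\end{equation}

The closest earlier result on sharp weights is due to Ledger \cite{Le}. He treated the Dirichlet problem with $d=1$, $p=2$, constant coefficients, nonrandom initial data, and no free terms, and he related the critical weight to a planar Brownian motion in a wedge. Krylov \cite{K03} showed that the boundary H\"older exponent in the Dirichlet problem can be arbitrarily small. Positive exponents were obtained by Krylov \cite{K03b,K07} for $d=1$ and by Gerencs\'er \cite{Ge} in $C^1$ domains. For noise tangent to the boundary, see Du \cite{Du20,Du26}. On the probabilistic side, the almost sure decay rate of the conditional probability above was studied by Mallein and Mi{\l}o\'s \cite{MM}. For $\rho=1/2$ and integer $p$, $\lambda_p/2$ is the exponent of the Brownian pursuit problem, whose logarithmic growth was determined by Li and Shao \cite{LS}.

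As in \cite{KR}, we reduce \eqref{maineq} to a Dirichlet problem for $D_du$ and an equation in the tangential variables. Two difficulties remain. The first is that the energy estimate of \cite{KL} does not reach beyond \eqref{old}. We replace it by an estimate between dyadic layers, based on the method of random characteristics. The second is that the coefficients are random and may depend on the past of the solution. We show that adding independent noise can only increase the relevant norm. After a time change, every equation is therefore dominated by a single one-dimensional equation with constant coefficients. The optimality of \eqref{nustar} is proved by a second moment argument, modeled on the first-birth problem for branching random walks \cite{Bi}.

Section \ref{sec_main} contains the function spaces and the statements. Section \ref{sec_exp} studies the exponent, Section \ref{sec_simple} the one-dimensional equation, and Section \ref{sec_apriori} the Dirichlet problem. The proofs are completed in Section \ref{sec_proof}.

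We write $x=(x',x_d)$ and sum over repeated indices. The letters $N$ and $c$ denote positive constants that may change from line to line, and $\Phi$ is the standard normal distribution function. We use the same symbol for spaces of real-valued and $l_2$-valued functions.

\section{Preliminaries and main results} \label{sec_main}

We work on a complete probability space $(\Omega,\cF,\bP)$ with a filtration $\{\cF_t\}$ satisfying the usual conditions, relative to which the $w^k$ are Wiener processes. We fix $T\in(0,\infty)$ and a stopping time $\tau\leq T$. Except in statements about the exponent $\lambda_p$ alone, $p\in[2,\infty)$.

\subsection{Weighted Sobolev spaces}

Let $H_p^\gamma$ be the Bessel potential space on $\bR^d$. Choose a nonnegative $\zeta=\zeta(x_d)\in C_c^\infty(\bR_+)$ such that the functions $\zeta_n:=\zeta(e^{-n}\cdot)$, $n\in\bZ$, sum to one. For $\gamma,\theta\in\bR$, the space $H_{p,\theta}^\gamma$ of \cite{K99w} has the norm
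\begin{equation} \label{defH}
\|u\|^p_{H_{p,\theta}^\gamma}:=\sum_{n\in\bZ}e^{n\theta}\|\zeta u(e^n\cdot)\|^p_{H_p^\gamma}
=\sum_{n\in\bZ}e^{n(\theta-d)}\|(1-e^{2n}\Delta)^{\gamma/2}(\zeta_nu)\|_{L_p}^p.
\end{equation}
We use the following facts from \cite{K99w}. The spaces decrease as $\gamma$ increases, and $C_c^\infty(\bR^d_+)$ is dense in each of them. For an integer $\gamma\geq0$, the norm is equivalent to $\sum_{k\leq\gamma}\|x_d^kD_x^ku\|_{L_{p,\theta}}$, where $L_{p,\theta}:=L_p(\bR^d_+,x_d^{\theta-d}dx)$. Finally, the maps
\begin{equation} \label{maps}
u\mapsto x_d^\kappa u:\ H_{p,\theta}^\gamma\to H_{p,\theta-\kappa p}^\gamma,\qquad D_i:\ H_{p,\theta}^\gamma\to H_{p,\theta+p}^{\gamma-1}
\end{equation}
are bounded for all $\kappa\in\bR$.

By $\bH_{p,\theta}^\gamma$, $\bL_{p,\theta}$, and $\bH_p^\gamma$ we denote the $L_p$ spaces of predictable processes on $\{(\omega,t):0<t\leq\tau\}$ with values in $H_{p,\theta}^\gamma$, $L_{p,\theta}$, and $H_p^\gamma$. Equations are understood in the sense of distributions in $x$, for all $t\leq\tau$ almost surely. When $du=f\,dt+g^kdw_t^k$, we write $\bD u=f$ and $\bS u=g$.

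\begin{definition}
$(i)$ (Neumann problem, \cite{KR}.) Let $\widetilde H_{p,\theta}^{\gamma+2}$ consist of all $u$ with $u,D_xu,D_x^2u\in H_{p,\theta}^\gamma$ and $x_d^{-1}D_du\in H_{p,\theta}^{\gamma+1}$. Let
\begin{equation*}
U_{p,\theta}^{\gamma+2}:=\big(L_p(\Omega,\cF_0;\widetilde H_{p,\theta}^{\gamma+2}),L_p(\Omega,\cF_0;H_{p,\theta}^{\gamma})\big)_{1/p,p}.
\end{equation*}
The space $\frH_{neu}^{\gamma+2}(p,\theta,\tau)$ consists of all $u$ such that
\begin{equation*}
u,\ D_xu,\ D_x^2u,\ \bD u,\ \bS u,\ D_x\bS u\in\bH_{p,\theta}^\gamma,\quad x_d^{-1}D_du\in\bH_{p,\theta}^{\gamma+1},\quad u(0,\cdot)\in U_{p,\theta}^{\gamma+2}.
\end{equation*}

$(ii)$ (Dirichlet problem, \cite{KL}.) Let $\cY_\theta^\gamma:=\bH_{p,\theta+p}^{\gamma-2}\times\bH_{p,\theta}^{\gamma-1}$, where the second factor is $l_2$-valued. The space $\cX_\theta^\gamma$ consists of all $v\in\bH_{p,\theta-p}^\gamma$ with $v(0,\cdot)=0$ and $(\bD v,\bS v)\in\cY_\theta^\gamma$.

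In each case the norm is the sum of the norms of the listed quantities.
\end{definition}

These are Banach spaces. By \cite[Section 3.4]{KR} and \cite[Theorem 2.11]{KL},
\begin{equation} \label{sup}
\bE\sup_{t\leq\tau}\|u(t)\|_{H_{p,\theta}^\gamma}^p\leq N\|u\|_{\frH_{neu}^{\gamma+2}(p,\theta,\tau)}^p,\qquad
\bE\sup_{t\leq\tau}\|v(t)\|_{H_{p,\theta}^{\gamma-1}}^p\leq N\|v\|_{\cX_\theta^\gamma}^p,
\end{equation}
where $N=N(d,\gamma,p,\theta,T)$. The boundary conditions are encoded in the spaces. Thus a solution of \eqref{maineq} is an element of $\frH_{neu}^{\gamma+2}(p,\theta,\tau)$ that satisfies the equation and the initial condition. Likewise, the Dirichlet problem asks for $v\in\cX_\theta^\gamma$ with
\begin{equation} \label{dir}
dv=(a^{ij}D_{ij}v+F)dt+(\sigma^{ik}D_iv+G^k)dw_t^k,\quad v(0,\cdot)=0.
\end{equation}

\subsection{Main results}

We take $a^{ij}=a^{ji}$ without loss of generality, and put $\alpha^{ij}:=\frac12\sigma^{ik}\sigma^{jk}$ and $\bar a^{ij}:=a^{ij}-\alpha^{ij}$.

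\begin{assumption} \label{as_coeff}
There are $\delta_0\in(0,1]$ and $\rho\in[0,1)$ such that, for all $\omega$, $t$, and $\xi\in\bR^d$,
\begin{equation*}
\delta_0|\xi|^2\leq\bar a^{ij}\xi_i\xi_j\leq a^{ij}\xi_i\xi_j\leq\delta_0^{-1}|\xi|^2,\qquad\alpha^{dd}\leq\rho\,a^{dd}.
\end{equation*}
\end{assumption}

\begin{assumption} \label{as_semi}
Let $\mathsf h(u):=(f(u),g(u),D_xg(u))$. For each $u\in\widetilde H_{p,\theta}^{\gamma+2}$, $\mathsf h(u)$ is a predictable $H_{p,\theta}^\gamma$-valued process, and $\mathsf h(0)\in\bH_{p,\theta}^\gamma$. For each $\varepsilon>0$ there is $N_\varepsilon$ such that, for all $\omega$, $t$, $u$, and $u'$,
\begin{equation*}
\|\mathsf h(u)-\mathsf h(u')\|_{H_{p,\theta}^\gamma}^p\leq\varepsilon\|u-u'\|_{\widetilde H_{p,\theta}^{\gamma+2}}^p+N_\varepsilon\|u-u'\|_{H_{p,\theta}^\gamma}^p.
\end{equation*}
\end{assumption}

The assumptions of \cite{KR} imply these with $\rho=1-\delta_1$.

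To define the exponent, let $W$ be a Wiener process on $\Omega$, and let $B$ be one on an auxiliary probability space $(\widetilde\Omega,\tP)$. For $t,x>0$ set
\begin{equation*}
\begin{gathered}
X:=\sqrt\rho\,W+\sqrt{1-\rho}\,B,\qquad A_t(x):=\{x+X_s>0\text{ for all }s\leq t\},\\
Q_t(x):=\tP(A_t(x)).
\end{gathered}
\end{equation*}
For $p\geq1$, the limit
\begin{equation} \label{lambda}
\lambda_p=\lambda_p(\rho):=\lim_{x\downarrow0}\frac{\log\bE\,Q_1(x)^p}{\log x}
\end{equation}
exists and lies in $[1,p]$ by Lemma \ref{lem_exp} below.

\begin{theorem} \label{thm_main}
Let $\gamma\in\bR$ and $p\in[2,\infty)$, and let $\theta$ satisfy \eqref{theta}. Under Assumptions \ref{as_coeff} and \ref{as_semi}, problem \eqref{maineq} has a unique solution $u\in\frH_{neu}^{\gamma+2}(p,\theta,\tau)$ for every $u_0\in U_{p,\theta}^{\gamma+2}$, and
\begin{equation} \label{main_est}
\|u\|_{\frH_{neu}^{\gamma+2}(p,\theta,\tau)}\leq N\left(\|u_0\|_{U_{p,\theta}^{\gamma+2}}+\|f(0)\|_{\bH_{p,\theta}^\gamma}+\|g(0)\|_{\bH_{p,\theta}^\gamma}+\|D_xg(0)\|_{\bH_{p,\theta}^\gamma}\right).
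\end{equation}
The constant $N$ depends only on $d,\gamma,p,\theta,\delta_0,\rho,T$, and the function $\varepsilon\mapsto N_\varepsilon$.
\end{theorem}

\begin{theorem} \label{thm_dir}
Let $\gamma,p,\theta$ be as in Theorem \ref{thm_main}, and let Assumption \ref{as_coeff} hold. For every $(F,G)\in\cY_\theta^\gamma$, problem \eqref{dir} has a unique solution $v\in\cX_\theta^\gamma$, and $\|v\|_{\cX_\theta^\gamma}\leq N\|(F,G)\|_{\cY_\theta^\gamma}$ with $N=N(d,\gamma,p,\theta,\delta_0,\rho,T)$.
\end{theorem}

The next result shows that no other value of $\theta$, including the two endpoints, can be added to Theorem \ref{thm_main}.

\begin{theorem} \label{thm_sharp}
Let $\gamma\in\bR$, $p\in[2,\infty)$, $\tau=T$, $u_0=0$, and $g=0$.

(i) Suppose that the coefficients are constant, satisfy Assumption \ref{as_coeff}, and $\alpha^{dd}=\rho a^{dd}$. There is a nonrandom $f\in C_c^\infty(\overline{\bR^d_+})$ such that, whenever $d-1<\theta\leq d-1+p-\lambda_p(\rho)$, problem \eqref{maineq} has no solution in $\frH_{neu}^{\gamma+2}(p,\theta,T)$, and problem \eqref{dir} with data $(D_df,0)$ has no solution in $\cX_\theta^\gamma$.

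(ii) For \eqref{maineq} with $a^{ij}D_{ij}=\Delta$ and $\sigma=0$, existence fails if $\theta\leq d-1$, estimate \eqref{main_est} fails if $\theta=d-1+p$, and uniqueness fails if $\theta>d-1+p$.
\end{theorem}

We now describe the size of the exponents $\lambda_p$ and $\nu_*$.

\begin{theorem} \label{thm_exp}
We have $\lambda_p(0)=p$ and $\nu_*(0)=1$. For $\rho\in(0,1)$, put $b:=\sqrt{\rho/(1-\rho)}$. Then the following hold.

(i) $\lambda_2(\rho)=\pi/\arccos(-\rho)$.

(ii) $\lambda_p(\rho)>p/(1+(p-1)\rho)$ for every $p\geq2$.

(iii) $\displaystyle\lambda_p(\rho)\geq-\frac12\log\int_\bR\Phi(by)^p\,d\Phi(y)$, and $\displaystyle\lim_{p\to\infty}\frac{\lambda_p(\rho)}{\log p}=\frac{1-\rho}{2\rho}$.

(iv) $0<\nu_*(\rho)<1$, and $(1-\rho)\log\nu_*(\rho)\to-1/2$ as $\rho\uparrow1$.
\end{theorem}

Our last result concerns pointwise regularity at the boundary. We call data \emph{smooth} if they are predictable, do not depend on $u$, vanish outside a fixed ball, and have $x$-derivatives of every order that are bounded in $(\omega,t,x)$.

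\begin{theorem} \label{thm_bdry}
Let Assumption \ref{as_coeff} hold, and let $\tau=T$ and $u_0=0$.

(i) Let $0<\nu<\nu_*(\rho)$. Choose $p\geq2$ with $2+\nu p<\lambda_p(\rho)$, and let $\theta=d-3+(1-\nu)p$. For smooth $f$ and $g$, the solution from Theorem \ref{thm_main} satisfies
\begin{equation*}
\bE\sup_{t\leq T}\|u(t,\cdot)\|^p_{C^{1+\nu}(\bR^{d-1}\times[0,R])}<\infty\quad\text{for every }R>0.
\end{equation*}
Almost surely, $D_du(t,x',0)=0$ for all $t$ and $x'$.

(ii) Suppose that the coefficients are constant, $\alpha^{dd}=\rho a^{dd}$, $\rho>0$, and $\nu_*(\rho)<\nu<1$. There is a nonrandom smooth $f$ such that, with $g=0$ and any $\gamma,p,\theta$ allowed in Theorem \ref{thm_main}, the following holds almost surely. For a dense set of $t\in(0,T)$, $u(t,\cdot)$ is not $C^{1+\nu}$ in any neighborhood of the origin in $\overline{\bR^d_+}$.

(iii) Both statements hold for the Dirichlet problem \eqref{dir}, with $C^\nu$ in place of $C^{1+\nu}$ and with the boundary identity $v(t,x',0)=0$.
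\end{theorem}

\begin{remark}
$(i)$ Let $\rho=1/2$. For $p=2$ the interval \eqref{old} has length $4/3$, and \eqref{theta} has length $3/2$. For general $p$ the first length is below $2$, and the second is at least $\frac12\log(p+1)$. If $\sigma^{dk}=0$ for all $k$, then \eqref{theta} is the full range $d-1<\theta<d-1+p$, whatever the tangential noise.

$(ii)$ For $dv=v''dt+\sqrt{2-\varepsilon}\,v'dw_t$ with small $\varepsilon$, it is shown in \cite{K03} that the boundary H\"older exponent is at most $e^{-1/(2\varepsilon)}$, and \cite{Ge} gives a lower bound $e^{-N/\varepsilon}$. Here $\rho=1-\varepsilon/2$, so the optimal exponent is $\nu_*=e^{-(1+o(1))/\varepsilon}$.

$(iii)$ For $\rho>0$ and $p>2$ we have no closed formula for $\lambda_p$. For integer $p$, it is the exit exponent of a $p$-dimensional Brownian motion from a cone, and so it is determined by a Dirichlet eigenvalue of a spherical simplex \cite{BS}. We do not decide the borderline case $\nu=\nu_*$ in Theorem \ref{thm_bdry}.
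\end{remark}

\section{Some properties of the exponent} \label{sec_exp}

In this section $p\geq1$, and $\|\cdot\|_p$ is the norm of $L_p(\Omega)$. Put $q_p(x):=\|Q_1(x)\|_p$. This function is nondecreasing, and $\|Q_t(x)\|_p=q_p(x/\sqrt t)$ by scaling.

By the FKG inequality for Brownian motion \cite{Ba}, bounded functionals that are nondecreasing in the path are positively correlated. Applying it first to $B$ and then to $W$, we see that events $A,A'$ which are increasing in the path of $X$ satisfy
\begin{equation} \label{fkg}
\|\tP(A\cap A')\|_p\geq\|\tP(A)\|_p\,\|\tP(A')\|_p.
\end{equation}

\subsection{Existence of the exponent}

\begin{lemma} \label{lem_exp}
(i) There are $n_0$ and $N$ such that $q_p(zx)\leq N(1+z)^{n_0}q_p(x)$ for all $x,z>0$.

(ii) Let $Y$ be the sum of two $\bR^d$-valued Brownian motions with arbitrary covariances, one on $\Omega$ with last coordinate $\sqrt\rho\,W$, and one on $\widetilde\Omega$ with last coordinate $\sqrt{1-\rho}\,B$. If $n>\max\{2n_0,1\}$, then
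\begin{equation*}
\big\|\tE\big[1_{A_t(x)}|Y_t|^n\big]\big\|_p\leq Nt^{n/2}q_p(x/\sqrt t),\quad t,x>0.
\end{equation*}

(iii) The limit \eqref{lambda} exists, is nondecreasing in $p$, and lies in $[1,p]$. For $0\leq\mu<\lambda_p$,
\begin{equation} \label{twosided}
q_p(x)^p\geq cx^{\lambda_p}\quad(0<x\leq1),\qquad q_p(x)^p\leq N(\mu)x^\mu\quad(x>0).
\end{equation}
\end{lemma}

\begin{proof}
$(i)$ Let $Q'$ be defined like $Q$ from the increments after time $x^2$. Then
\begin{equation*}
Q_1(x)\geq Q_{1+x^2}(x)\geq\tP\big(A_{x^2}(x)\cap\{X_{x^2}\geq x\}\big)\,Q_1'(2x).
\end{equation*}
The two factors are independent. The law of the first does not depend on $x$, and its mean is positive. Hence $q_p(2x)\leq2^{n_0}q_p(x)$ for some $n_0>0$, and $(i)$ follows by iteration.

$(ii)$ By scaling we take $t=1$. Let $\Delta_j:=Y_{4^{-j}}-Y_{4^{-j-1}}$. H\"older's inequality gives $|Y_1|^n\leq N\sum_{j\geq0}2^{jn/2}|\Delta_j|^n$. Moreover,
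\begin{equation*}
\tE\big[1_{A_1(x)}|\Delta_j|^n\big]\leq Q_{4^{-j-1}}(x)\,\tE|\Delta_j|^n,
\end{equation*}
and the factors on the right are independent. The norm in question is therefore at most
\begin{equation*}
N\sum_{j\geq0}2^{jn/2}q_p(2^{j+1}x)2^{-jn}\leq Nq_p(x)\sum_{j\geq0}2^{j(n_0-n/2)}.
\end{equation*}

$(iii)$ Let $x,y\in(0,1]$, and now define $Q'$ from the increments after time $1$. Then
\begin{equation*}
Q_{1+y^{-2}}(x)=\tE\big[1_{A_1(x)}Q'_{y^{-2}}(x+X_1)\big].
\end{equation*}
We use Minkowski's inequality conditionally on $(W_s)_{s\leq1}$, together with $(i)$ and $(ii)$ for $Y=X$. This gives
\begin{align*}
q_p(xy)\leq N\|Q_{1+y^{-2}}(x)\|_p&\leq N\big\|\tE\big[1_{A_1(x)}q_p(y(x+X_1))\big]\big\|_p\\
&\leq Nq_p(y)\big\|\tE\big[1_{A_1(x)}(1+|X_1|^n)\big]\big\|_p\leq N_1q_p(x)q_p(y).
\end{align*}
Thus $\varphi(s):=\log(N_1q_p(e^{-s}))$ is subadditive and bounded above. By Fekete's lemma, $\varphi(s)/s$ converges to $\inf_{s>0}\varphi(s)/s$. This proves the existence of $\lambda_p$ and \eqref{twosided}. Monotonicity follows from $Q_1\leq1$. Finally, $q_1(x)=2\Phi(x)-1$ and $q_1^p\leq q_p^p\leq q_1$, so $1\leq\lambda_p\leq p$.
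\end{proof}

\subsection{Proof of Theorem \ref{thm_exp}}

For $\rho=0$ we have $Q_1(x)=2\Phi(x)-1$, which gives the first claim. Let $\rho\in(0,1)$.

$(i)$ The number $\bE\,Q_t(1)^2$ is the probability that a pair of Wiener processes with correlation $\rho$, started at $(1,1)$, stays in the positive quadrant until time $t$. A linear map turns the pair into a standard planar Brownian motion, and the quadrant into a wedge of angle $\vartheta=\arccos(-\rho)$. The probability of staying in this wedge is asymptotic to $ct^{-\pi/(2\vartheta)}$; see \cite{BS}.

$(ii)$ Let $\rho\leq r<1$ and $p_1:=1+(p-1)\rho/r$. Let $W''$ be another independent Wiener process and $W':=\sqrt{\rho/r}\,W+\sqrt{1-\rho/r}\,W''$. Let $H(W')$ be the variable $Q_1(x)$ built from $(r,W')$ instead of $(\rho,W)$. Then $Q_1(x)=\bE[H(W')\,|\,W]$. Nelson's hypercontractivity theorem \cite{Ne} states that $\|\bE[H(W')|W]\|_p\leq\|H(W')\|_{p_1}$. Consequently,
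\begin{equation} \label{hyper}
\lambda_p(\rho)\geq\frac p{p_1}\lambda_{p_1}(r).
\end{equation}
Put $s:=(p-1)\rho\geq\rho$. If $s<1$, take $r=s$, so that $p_1=2$. Since $\arcsin s<\pi s/2$,
\begin{equation*}
\lambda_p(\rho)\geq\frac p2\cdot\frac\pi{\pi/2+\arcsin s}>\frac p{1+s}.
\end{equation*}
If $s\geq1$, then $2<p_1\leq(1+s)/r$, and \eqref{hyper} yields $\lambda_p(\rho)\geq r\lambda_2(r)\,p/(1+s)$. Here $r\lambda_2(r)>1$ for $r$ near $1$, because $\lambda_2(r)-1\sim\sqrt{2(1-r)}/\pi$.

$(iii)$ Let $n_p(L):=\bE\,\tP(X_s>0\text{ for }1\leq s\leq e^L)^p$. The event inside contains the intersection of $\{X_1\geq1\}$ with a copy of $A_{e^L}(1)$ built from the increments after time $1$. Its intersection with $A_1(1)$ is contained in $A_{e^L}(1)$. By independence and \eqref{fkg}, $n_p(L)$ is comparable to $q_p(e^{-L/2})^p$. Hence
\begin{equation} \label{npL}
\lambda_p=-2\lim_{L\to\infty}L^{-1}\log n_p(L).
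\end{equation}
The processes $U_s:=e^{-s/2}W_{e^s}$ and $V_s:=e^{-s/2}B_{e^s}$ are stationary Ornstein--Uhlenbeck processes with Dirichlet form $\frac12\int(\phi')^2d\Phi$. In these terms,
\begin{equation*}
n_p(L)=\bE\,\tP(V_s>-bU_s\text{ for }0\leq s\leq L)^p.
\end{equation*}

For bounded $\Psi\geq0$, let $\Lambda[\Psi]$ be the infimum of $\int(\frac12(\phi')^2+\Psi\phi^2)d\Phi$ over $\int\phi^2d\Phi=1$. For such $\phi$, the logarithmic Sobolev inequality \cite{Gr} states that $\int\phi^2\log\phi^2d\Phi\leq2\int(\phi')^2d\Phi$. With Jensen's inequality it gives $\Lambda[\Psi]\geq-\frac14\log\int e^{-4\Psi}d\Phi$. For $\Psi=\Psi(s,y)$, the energy inequality for the Feynman--Kac equation in $L_2(d\Phi)$ therefore implies
\begin{equation} \label{FK}
\begin{aligned}
\bE\exp\Big(-\int_0^L\Psi(s,U_s)ds\Big)&\leq\exp\Big(-\int_0^L\Lambda[\Psi(s,\cdot)]ds\Big)\\
&\leq\exp\Big(\frac14\int_0^L\log\int e^{-4\Psi(s,y)}d\Phi(y)\,ds\Big).
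\end{aligned}
\end{equation}
By monotone convergence, the bound of the first expression by the last holds for all $\Psi$ with values in $[0,\infty]$. Apply it to $V$, with $\Psi=\infty$ for $y\leq-bU_s$ and $\Psi=0$ elsewhere. We get
\begin{equation} \label{adiab}
n_p(L)\leq\bE\exp\Big(\frac p4\int_0^L\log\Phi(bU_s)ds\Big).
\end{equation}
A second application, now to $U$, gives $n_p(L)\leq(\int\Phi(by)^pd\Phi)^{L/4}$. This is the inequality in $(iii)$.

For $z>0$ we have $\int\Phi(by)^pd\Phi\leq e^{-p\Phi(-bz)}+\Phi(-z)$. Choosing $b^2z^2=2(1-\varepsilon)\log p$ and then letting $\varepsilon\downarrow0$, we obtain $\liminf_{p\to\infty}\lambda_p/\log p\geq1/(2b^2)$.

For the opposite bound, let $\Lambda(z)$ be the principal Dirichlet eigenvalue of the above form on $(z,\infty)$. By the spectral theorem, $\bP(U_s>z\text{ for }s\leq L)\geq c(z)e^{-\Lambda(z)L}$. The conditions $U_s>z$ and $V_s>-bz$ imply $V_s>-bU_s$. Thus \eqref{npL} gives
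\begin{equation} \label{upper}
\lambda_p\leq2\Lambda(z)+2p\Lambda(-bz).
\end{equation}
The test functions $e^{y^2/4}\chi(y-z)$, with fixed $\chi\in C_c^\infty((0,1))$, and $\min\{1,(y+z)_+\}$ show that
\begin{equation} \label{test}
\Lambda(z)\leq z^2/8+Nz,\qquad\Lambda(-z)\leq\Phi(1-z)\qquad(z\geq1).
\end{equation}
Taking $bz=1+\sqrt{2\log p}$ in \eqref{upper}, we get $\limsup_{p\to\infty}\lambda_p/\log p\leq1/(2b^2)$.

$(iv)$ The bounds $0<\nu_*<1$ follow from $(iii)$ and $\lambda_p\leq p$. The function $y^2-1$ is a positive Dirichlet eigenfunction on $(1,\infty)$ with eigenvalue $1$, so $\Lambda(1)=1$. Hence \eqref{upper} and \eqref{test} give $\nu_*\leq2\Phi(1-b)$ for $b\geq1$.

Now fix $z>1$, so that $\Lambda(z)>1$. As $K\to\infty$, $\Lambda[K1_{(-\infty,z]}]$ increases to $\Lambda(z)$. Fix $K\geq1$ for which it equals $1+\varepsilon$ with some $\varepsilon>0$, and put $p:=4K/\Phi(-bz)$. Then $-\frac p4\log\Phi(by)\geq K$ for $y\leq z$. By \eqref{adiab} and the first inequality in \eqref{FK}, $\lambda_p\geq2+2\varepsilon$. Therefore $\nu_*\geq\varepsilon\Phi(-bz)/(2K)$, where $\varepsilon$ and $K$ do not depend on $b$. Since $z>1$ is arbitrary, the two bounds show that $b^{-2}\log\nu_*\to-1/2$ as $b\to\infty$. \qed

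\subsection{Exceptional times}

For $0<\delta\leq t$, let $Q_\delta^t(x)$ be the variable $Q_\delta(x)$ built from the reversed path $s\mapsto W_t-W_{t-s}$.

\begin{lemma} \label{lem_times}
Let $\nu>\nu_*(\rho)$. Almost surely, there is a dense set of $t>0$ for each of which $\limsup_{x\downarrow0}x^{-\nu}Q_\delta^t(x)=\infty$ with some $\delta\in(0,t]$.
\end{lemma}

\begin{proof}
Fix $\mu\in(\nu_*,\nu)$. For $0<y\leq1/2$ define the positive random variable
\begin{equation*}
\Gamma(y):=\tP\big(y+X_s-X_{y^2}\geq0\text{ for }y^2\leq s\leq1,\ \ y+X_1-X_{y^2}\geq1\big).
\end{equation*}

\textit{Step 1.} We claim that for some $y$,
\begin{equation} \label{super}
\varpi:=\bP(\Gamma(y)\geq y^\mu)>y^2.
\end{equation}
For $p\geq1$, \eqref{fkg} and \eqref{twosided} give $\bE\,\Gamma(y)^p\geq c(p)y^{\lambda_p}$. Also $\lambda_p\leq2+\nu_*p$, by \eqref{nustar} if $p\geq2$ and by $\lambda_p\leq p$ otherwise. Choose $h>0$ with $\varepsilon:=\mu-\nu_*-\nu_*h>0$. Then choose $p_0\in\{1+h,1+2h,\dots\}$ with $2+\nu_*p_0<\mu p_0$. Let $M(p):=\bE(\Gamma(y)/y^\mu)^p$, and recall that $\Gamma\leq1$.

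For $0\leq p\leq1$, we have $M(p)\geq\bE\,\Gamma(y)\geq cy$. For $1\leq p\leq p_0$, we round $p$ up to one of the finitely many numbers $1,1+h,\dots,p_0$ and obtain
\begin{equation*}
M(p)\geq cy^{2+\nu_*(p+h)-\mu p}\geq cy^{2-\varepsilon}.
\end{equation*}
For $p\geq p_0$, we have $M(p)\geq M(p_0)^{p/p_0}\geq1$ if $y$ is small. So we can fix $y$ with $\inf_{p\geq0}M(p)>y^2$.

Let $\Gamma_j$ be $\Gamma(y)$ built from the path $s\mapsto y^{1-j}W_{y^{2j-2}s}$. It depends only on the increments of $W$ in $[y^{2j},y^{2j-2}]$, so the $\Gamma_j$ are independent copies of $\Gamma(y)$. Concatenating the corresponding events gives $\Gamma(y^k)\geq\Gamma_1\cdots\Gamma_k$. By Cram\'er's theorem \cite[Corollary 2.2.19]{DZ},
\begin{equation*}
\lim_{k\to\infty}\bP(\Gamma_1\cdots\Gamma_k\geq y^{k\mu})^{1/k}=\inf_{p\geq0}M(p)>y^2.
\end{equation*}
Thus \eqref{super} holds with $y^k$ in place of $y$ when $k$ is large.

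\textit{Step 2.} Fix $y$ as in \eqref{super}. Let $\Gamma_j^t$ be $\Gamma_j$ built from the path reversed at $t$, and put
\begin{equation*}
E_K:=\{t\in[1,2]:\Gamma_j^t\geq y^\mu\text{ for }j=1,\dots,K\}.
\end{equation*}
The event defining $\Gamma$ is closed, so $\Gamma_j^t$ is upper semicontinuous in $t$. Hence the $E_K$ are compact and decreasing. Their Lebesgue measures satisfy $\bE|E_K|=\varpi^K$.

Suppose that $y^{2k}\leq t'-t<y^{2k-2}$ with $1\leq k\leq K$. The variables $\Gamma_j^{t'}$, $j>k$, depend only on increments in $[t,t']$, so $\bP(t,t'\in E_K)\leq\varpi^{2K-k}$. By \eqref{super},
\begin{equation*}
\bE|E_K|^2\leq2\sum_{k=1}^Ky^{2k-2}\varpi^{2K-k}+2y^{2K}\varpi^K\leq N\varpi^{2K}.
\end{equation*}
The Cauchy--Schwarz inequality gives $\bP(E_K\neq\emptyset)\geq1/N$ for all $K$. By compactness, $\bigcap_KE_K\neq\emptyset$ with probability at least $1/N$.

\textit{Step 3.} Let $t\in\bigcap_KE_K$. By L\'evy's modulus of continuity, $|W_t-W_{t-s}|\leq N(\omega)\sqrt Ky^K$ for $s\leq y^{2K}$. For large $K$, the reversed path started at $Ky^K$ therefore stays strictly above $y^K$ on $[0,y^{2K}]$ with $\tP$-probability at least $1/2$. Concatenation gives
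\begin{equation*}
Q_1^t(Ky^K)\geq\tfrac12\Gamma_1^t\cdots\Gamma_K^t\geq\tfrac12y^{\mu K}.
\end{equation*}
Since $\mu<\nu$, the time $t$ has the required property. The event $\{\bigcap_KE_K\neq\emptyset\}$ depends only on increments in $[0,2]$. By scaling, every interval carries an event of probability at least $1/N$, depending only on increments in that interval, on which it contains such a time. Every interval contains infinitely many disjoint subintervals, and the corresponding events are independent. This proves the lemma.
\end{proof}

\section{A simple equation: estimates on the half line} \label{sec_simple}

Here $W$ is a Wiener process relative to an arbitrary filtration $\{\cF_t\}$. For $x>0$ and $s\leq t$, let $I_{s,t}(x)$ be the indicator of the event that $x+X_t-X_r>0$ for all $r\in[s,t]$. For nonnegative $\phi$ and $h$, set
\begin{equation*}
S_{s,t}\phi(x):=\tE\big[\phi(x+X_t-X_s)I_{s,t}(x)\big],\qquad\cK h(t,x):=\int_0^tS_{s,t}h(s,\cdot)(x)\,ds.
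\end{equation*}
This is the characteristics formula for $dv=(\frac12v''+h)dt+\sqrt\rho\,v'dW_t$ with zero initial and boundary values. Independence of the increments of $B$ gives $S_{s,t}=S_{r,t}S_{s,r}$ for $s\leq r\leq t$. By time reversal, $S_{s,t}1(x)$ has the law of $Q_{t-s}(x)$. We use the norm
\begin{equation*}
[h]_\lambda^p:=\bE\,\tE\int_0^\infty\!\!\int_0^\infty|h(t,x)|^px^{-1-\lambda}\,dxdt.
\end{equation*}
Our aim is to prove, for nonnegative predictable $h$, that
\begin{equation} \label{key}
[\cK h]_\lambda\leq N(p,\rho,\lambda)\,[x^2h]_\lambda.
\end{equation}

\begin{lemma} \label{lem_low}
Estimate \eqref{key} holds for $0<\lambda<1$.
\end{lemma}

\begin{proof}
By monotone convergence, we may take $h$ bounded and with compact support in $[0,\infty)\times(0,\infty)$. Then $\cK h=\tE Z$, where
\begin{equation*}
Z(t,x):=\int_0^th(s,x_s)I_{s,t}(x)\,ds,\qquad x_s:=x+X_t-X_s,
\end{equation*}
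and $Z$ is bounded. If $I_{s,t}(x)=1$, then $Z(s,x_s)=\int_0^sh(r,x_r)I_{r,t}(x)dr$. The chain rule thus gives
\begin{equation*}
Z(t,x)^p=p\int_0^t(Z^{p-1}h)(s,x_s)I_{s,t}(x)\,ds.
\end{equation*}
We integrate against $x^{-1-\lambda}dxdt$ and substitute $y=x_s$. The indicator now says that the Brownian motion $y-(X_r-X_s)$, $r\geq s$, has not reached zero by time $t$. This motion is independent of $(Z^{p-1}h)(s,y)$, and its Green function on $\bR_+$ is $2\min\{x,y\}$. Since
\begin{equation*}
\int_0^\infty2\min\{x,y\}\,x^{-1-\lambda}dx=\frac{2y^{1-\lambda}}{\lambda(1-\lambda)},
\end{equation*}
we obtain
\begin{equation*}
[Z]_\lambda^p=\frac{2p}{\lambda(1-\lambda)}\bE\,\tE\int_0^\infty\!\!\int_0^\infty(Z^{p-1}h)(s,y)\,y^{1-\lambda}dyds<\infty.
\end{equation*}
By H\"older's inequality, the right side is at most $N[Z]_\lambda^{p-1}[x^2h]_\lambda$. It remains to note that $[\cK h]_\lambda\leq[Z]_\lambda$.
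\end{proof}

\begin{lemma} \label{lem_smooth}
Let $0<\mu<\lambda_p$, $0<\delta:=t-s\leq1$, and $0<x\leq1$. If $\phi\geq0$ is $\cF_s$-measurable, then
\begin{equation*}
\bE|S_{s,t}\phi(x)|^p\leq N(p,\rho,\mu)\,x^\mu\delta^{-(1+\mu)/2}\,\bE\|\phi\|_*^p,\qquad\|\phi\|_*^p:=\int_0^\infty\frac{\phi(y)^p}{(1+y)^2}dy.
\end{equation*}
\end{lemma}

\begin{proof}
Let $r:=(s+t)/2$. After dropping the indicator, $S_{s,r}\phi(z)$ is bounded by the integral of $\phi$ against a Gaussian density with mean $z+\sqrt\rho(W_r-W_s)$ and variance $(1-\rho)\delta/2$. Since $2/p\leq1$ and $\delta\leq1$, H\"older's inequality gives
\begin{equation*}
S_{s,r}\phi(z)\leq N\delta^{-1/(2p)}\|\phi\|_*\,(1+z+|W_r-W_s|).
\end{equation*}
Applying $S_{r,t}$, we get
\begin{equation*}
S_{s,t}\phi(x)\leq N\delta^{-1/(2p)}\|\phi\|_*\,\tE[I_{r,t}(x)\Xi],\qquad\Xi:=2+|X_t-X_r|+|W_r-W_s|.
\end{equation*}
The last factor is independent of $\cF_s$, and the moments of $\Xi$ are bounded uniformly in $s$ and $t$. We use H\"older's inequality in $\widetilde\Omega$ and then in $\Omega$. For $\varepsilon\in(0,1)$,
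\begin{equation*}
\bE\big(\tE[I_{r,t}(x)\Xi]\big)^p\leq N(\varepsilon)\big(\bE(\tE I_{r,t}(x))^p\big)^{1-\varepsilon}=N(\varepsilon)\,q_p\big(x\sqrt{2/\delta}\big)^{p(1-\varepsilon)}.
\end{equation*}
Choose $\varepsilon$ with $\mu/(1-\varepsilon)<\lambda_p$. By \eqref{twosided}, the right side is at most $N(x/\sqrt\delta)^\mu$.
\end{proof}

\begin{proposition} \label{prop_key}
Estimate \eqref{key} holds for $0<\lambda<\lambda_p(\rho)$.
\end{proposition}

\begin{proof}
Choose $\lambda_-$ and $\lambda_+$ with $0<\lambda_-<\min\{\lambda,1\}$ and $\lambda<\lambda_+<\lambda_p$. Let $J_i:=[2^i,2^{i+1})$.

Suppose first that $h$ vanishes for $x\notin J_0$, and put $H:=[x^2h]_\lambda$. Lemma \ref{lem_low} gives $[\cK h]_{\lambda_-}\leq NH$. Hence
\begin{equation} \label{far}
[1_{J_i}\cK h]_\lambda^p\leq N2^{-i(\lambda-\lambda_-)}H^p,\qquad i\geq0.
\end{equation}
For $x\leq1$ we split the time integral:
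\begin{equation*}
\cK h(t,x)=\int_0^{\min\{t,1\}}S_{t-\delta,t}h(t-\delta,\cdot)(x)\,d\delta+1_{t>1}\,S_{t-1,t}\big(\cK h(t-1,\cdot)\big)(x).
\end{equation*}
Both $h(s,\cdot)$ and $\cK h(s,\cdot)$ are $\cF_s$-measurable, and $(1+y)^{-2}\leq y^{-1-\lambda_-}$. Minkowski's inequality and Lemma \ref{lem_smooth} with $\mu=\lambda_+$ yield
\begin{equation*}
\Big(\bE\int_0^\infty\cK h(t,x)^pdt\Big)^{1/p}\leq Nx^{\lambda_+/p}\Big(H\int_0^1\delta^{-\frac{1+\lambda_+}{2p}}d\delta+[\cK h]_{\lambda_-}\Big)\leq Nx^{\lambda_+/p}H.
\end{equation*}
The integral converges because $1+\lambda_+<1+p<2p$. Therefore
\begin{equation} \label{near}
[1_{J_i}\cK h]_\lambda^p\leq N2^{i(\lambda_+-\lambda)}H^p,\qquad i<0.
\end{equation}

Now let $h$ be general. We apply \eqref{far} and \eqref{near} to $4^j(1_{J_j}h)(4^jt,2^jx)$ and the correspondingly rescaled Wiener processes. With $\varepsilon:=\min\{\lambda-\lambda_-,\lambda_+-\lambda\}/p$, this gives
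\begin{equation*}
[1_{J_i}\cK h]_\lambda\leq\sum_{j\in\bZ}[1_{J_i}\cK(1_{J_j}h)]_\lambda\leq N\sum_{j\in\bZ}2^{-\varepsilon|i-j|}[x^21_{J_j}h]_\lambda.
\end{equation*}
Young's inequality in $l_p(\bZ)$ completes the proof.
\end{proof}

\section{A priori estimates for the Dirichlet problem} \label{sec_apriori}

From now on Assumption \ref{as_coeff} is in force, and we write
\begin{equation*}
\lambda:=d-1+p-\theta,\qquad\cL v:=(\bD v-a^{ij}D_{ij}v,\ \bS v-\sigma^iD_iv).
\end{equation*}
Then \eqref{theta} reads $0<\lambda<\lambda_p$, the weight in $\bL_{p,\theta-p}$ is $x_d^{-1-\lambda}$, and \eqref{dir} reads $\cL v=(F,G)$. By \eqref{maps}, $\cL:\cX_\theta^\gamma\to\cY_\theta^\gamma$ is bounded. We rely on the following part of \cite[Theorem 3.3]{KL}.

\begin{theorem}[Krylov--Lototsky] \label{thm_KL}
If $\gamma\in\bR$ and $0<\lambda\leq1$, then $\cL:\cX_\theta^\gamma\to\cY_\theta^\gamma$ is invertible. The norm of its inverse is bounded in terms of $d,\gamma,p,\theta,\delta_0$, and $T$.
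\end{theorem}

Let $\theta_0$ be the value of $\theta$ with $\lambda=1/2$. For any $\theta$, put $\kappa:=(\lambda-\frac12)/p$. Multiplication by $x_d^\kappa$ maps $\cX_{\theta_0}^\gamma$ and $\cY_{\theta_0}^\gamma$ isomorphically onto $\cX_\theta^\gamma$ and $\cY_\theta^\gamma$. A direct computation gives
\begin{equation} \label{conj}
x_d^{-\kappa}\cL(x_d^\kappa z)=\cL z-\cR_\kappa z,
\end{equation}
where
\begin{equation*}
\cR_\kappa z:=\big(2\kappa x_d^{-1}a^{dj}D_jz+\kappa(\kappa-1)x_d^{-2}a^{dd}z,\ \kappa x_d^{-1}\sigma^dz\big).
\end{equation*}
By \eqref{maps}, $\cR_\kappa$ is bounded from $\bH_{p,\theta_0-p}^\gamma$ to $\cY_{\theta_0}^{\gamma+1}$.

\begin{lemma} \label{lem_reg}
Let $\gamma,\mu,\theta\in\bR$.

(i) If $v\in\bH_{p,\theta-p}^\mu$ satisfies \eqref{dir} with $(F,G)\in\cY_\theta^\gamma$, then $v\in\cX_\theta^\gamma$ and
\begin{equation*}
\|v\|_{\cX_\theta^\gamma}\leq N\big(\|v\|_{\bH_{p,\theta-p}^\mu}+\|(F,G)\|_{\cY_\theta^\gamma}\big).
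\end{equation*}

(ii) For $(F,G)\in\cY_\theta^\gamma$ there is $z\in\cX_\theta^\gamma$ with
\begin{equation*}
\|z\|_{\cX_\theta^\gamma}+\|\cL z-(F,G)\|_{\cY_\theta^{\gamma+1}}\leq N\|(F,G)\|_{\cY_\theta^\gamma}.
\end{equation*}

(iii) If $\theta\leq\theta_0$, $v\in\cX_\theta^\gamma$, and $\cL v\in\cY_{\theta'}^2$ for all $\theta'\in[\theta,\theta_0]$, then $v\in\cX_\theta^2\cap\cX_{\theta_0}^2$.
\end{lemma}

\begin{proof}
$(i)$ The case $\gamma\leq\mu$ follows from the equation. By iteration, it is enough to treat $\mu<\gamma\leq\mu+1$. Then $z:=x_d^{-\kappa}v$ belongs to $\cX_{\theta_0}^\mu$, and $\cL z=x_d^{-\kappa}(F,G)+\cR_\kappa z\in\cY_{\theta_0}^\gamma$. Now use existence in $\cX_{\theta_0}^\gamma$ and uniqueness in $\cX_{\theta_0}^\mu$ from Theorem \ref{thm_KL}.

$(ii)$ Take $z:=x_d^\kappa\cL^{-1}(x_d^{-\kappa}(F,G))$, with the inverse taken at $\theta_0$, and use \eqref{conj}.

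$(iii)$ By $(i)$, $v\in\cX_\theta^2$. By \eqref{sup}, $v\in\bL_{p,\theta-p}\cap\bL_{p,\theta}$, so $v\in\bL_{p,\theta'-p}$ for $\theta':=\min\{\theta+p,\theta_0\}$. By $(i)$ again, $v\in\cX_{\theta'}^2$. Finitely many such steps reach $\theta_0$.
\end{proof}

The next lemma will let us remove the free term $G$. It uses the energy method of \cite{KL}, with a damping term added.

\begin{lemma} \label{lem_damp}
Let $\theta\in\bR$.

(i) For $v\in\cX_\theta^2$, we have $\bE\sup_{t\leq\tau}\int_{\bR^d_+}|v(t,x)|^px_d^{1-\lambda}dx\leq N\|v\|_{\cX_\theta^2}^p$.

(ii) Let $K_\lambda:=(\lambda-\frac12)^2/p$ and $\cL_\lambda v:=\cL v+(K_\lambda a^{dd}x_d^{-2}v,0)$. Then $\cL_\lambda:\cX_\theta^2\to\cY_\theta^2$ is invertible, and the norm of its inverse is bounded in terms of $d,p,\theta,\delta_0$, and $T$.
\end{lemma}

\begin{proof}
$(i)$ Let $I(t):=\int|v(t)|^px_d^{1-\lambda}dx$. It\^o's formula for the $L_p$ norm \cite{K10} gives
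\begin{equation} \label{ito}
dI=\int\Big(p|v|^{p-2}v\,\bD v+\tfrac{p(p-1)}2|v|^{p-2}|\bS v|_{l_2}^2\Big)x_d^{1-\lambda}dx\,dt+dM,
\end{equation}
where $M$ is a local martingale with $d\langle M\rangle\leq p^2I\int|v|^{p-2}|\bS v|_{l_2}^2x_d^{1-\lambda}dx\,dt$. By H\"older's inequality,
\begin{equation} \label{holder}
\bE\int_0^\tau\!\!\int\big(|v|^{p-1}|F|+|v|^{p-2}|G|_{l_2}^2\big)x_d^{1-\lambda}dxdt\leq\|v\|^{p-1}\|F\|_{\bL_{p,\theta+p}}+\|v\|^{p-2}\|G\|_{\bL_{p,\theta}}^2
\end{equation}
for any $F$ and $G$, where $\|v\|:=\|v\|_{\bL_{p,\theta-p}}$. The Burkholder--Davis--Gundy inequality and \eqref{holder} with $(F,G)=(\bD v,\bS v)$ prove $(i)$ and show that $M$ is a martingale. To justify \eqref{ito}, apply this argument first to $v$ times a cutoff in $x_d$. The bounds do not depend on the cutoff, which is then removed by dominated convergence.

$(ii)$ Let $\cL_\lambda v=(F,G)$. We have
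\begin{align*}
p|v|^{p-2}v\,a^{ij}D_{ij}v&=a^{ij}D_{ij}|v|^p-p(p-1)|v|^{p-2}a^{ij}D_ivD_jv,\\
\tfrac12|\sigma^iD_iv+G|_{l_2}^2&\leq a^{ij}D_ivD_jv+N|G|_{l_2}^2,\\
\int a^{ij}(D_{ij}|v|^p)\,x_d^{1-\lambda}dx&=-\lambda(1-\lambda)a^{dd}\int|v|^px_d^{-1-\lambda}dx.
\end{align*}
The last identity holds by the density of $C_c^\infty(\bR^d_+)$ in $H^2_{p,\theta-p}$. We insert these into \eqref{ito} and take expectations. Since $\lambda(1-\lambda)+pK_\lambda=1/4$ and $I(\tau)\geq0$, it follows that $\delta_0\|v\|^p/4$ is at most $N$ times the left side of \eqref{holder}. Hence $\|v\|\leq N\|(F,G)\|_{\cY_\theta^2}$. Lemma \ref{lem_reg} $(i)$ upgrades this to
\begin{equation*}
\|v\|_{\cX_\theta^2}\leq N\|\cL_\lambda v\|_{\cY_\theta^2},
\end{equation*}
with $N$ locally bounded in $\lambda$. By \eqref{conj}, the operators $x_d^{-\kappa}\cL_\lambda x_d^\kappa:\cX_{\theta_0}^2\to\cY_{\theta_0}^2$ depend continuously on $\lambda$ in norm. At $\lambda=1/2$ this operator is $\cL$, which is invertible. The method of continuity gives $(ii)$.
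\end{proof}

We now come to the step where the range of $\theta$ is decided. Let $\widetilde B$ be a $d$-dimensional Wiener process on $\widetilde\Omega$, and set
\begin{equation*}
\xi_t^i:=\int_0^t\sigma^{ik}dw_s^k,\qquad Y_t:=\xi_t+\int_0^t\sqrt{2\bar a}\,d\widetilde B_s,
\end{equation*}
so that $d\langle Y^i,Y^j\rangle=2a^{ij}dt$. After time $\tau$ we let $a$ be the identity matrix, and we put $\sigma=0$ and $F=0$.

\begin{lemma} \label{lem_rep}
Let $0<\lambda<\lambda_p(\rho)$. For $F\in\bL_{p,\theta+p}$ there is $v\in\cX_\theta^2$ with $\cL v=(F,0)$ and $\|v\|_{\cX_\theta^2}\leq N\|F\|_{\bL_{p,\theta+p}}$. If $F$ is bounded and vanishes outside a fixed ball, one can take
\begin{equation} \label{rep}
v(t,x)=\tE\int_0^tF(s,x+Y_t-Y_s)\,1_{\{x_d+Y_t^d-Y_r^d>0\text{ for all }r\in[s,t]\}}\,ds.
\end{equation}
\end{lemma}

\begin{proof}
By density it suffices to consider such $F$. We define $v$ by \eqref{rep}.

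\textit{Step 1.} We check the equation. Let $\phi\in C_c^\infty(\bR^d_+)$. Let $\phi_t^{s,y}$ be the value of $\phi$ at time $t\geq s$ along the process $y-Y_t+Y_s$, stopped when it reaches $\partial\bR^d_+$. The substitution $y=x+Y_t-Y_s$ gives
\begin{equation*}
(v(t),\phi)=\tE\int_0^t\!\int_{\bR^d_+}F(s,y)\,\phi_t^{s,y}\,dyds,
\end{equation*}
which is continuous in $t$. As $\phi$ vanishes near the boundary, It\^o's formula yields
\begin{equation*}
\phi_t^{s,y}=\phi(y)+\int_s^ta^{ij}(D_{ij}\phi)_r^{s,y}dr-\int_s^t(D_i\phi)_r^{s,y}dY_r^i.
\end{equation*}
We integrate against $F(s,y)dyds$ and use the stochastic Fubini theorem, all integrands being bounded. Then we apply $\tE$, which removes the integral against $\widetilde B$. The result is
\begin{equation*}
(v(t),\phi)=\int_0^t\big((F,\phi)+a^{ij}(v,D_{ij}\phi)\big)dr-\int_0^t\sigma^{ik}(v,D_i\phi)\,dw_r^k.
\end{equation*}
This is \eqref{dir} with $G=0$.

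\textit{Step 2.} We estimate $v$. Put $\bar F(s,x_d):=\|F(s,\cdot,x_d)\|_{L_p(\bR^{d-1})}$. By Minkowski's inequality,
\begin{equation} \label{mink}
\|v(t,\cdot,x_d)\|_{L_p(\bR^{d-1})}\leq\tE\int_0^t\bar F(s,x_d+Y_t^d-Y_s^d)\,1_{\{x_d+Y_t^d-Y_r^d>0\text{ for all }r\in[s,t]\}}ds.
\end{equation}
Let $B'$ be a Wiener process on a third probability space $\Omega'$, with expectation $\bE'$. Set
\begin{equation*}
\psi_t:=\int_0^t2a^{dd}ds,\qquad M_t:=\xi_t^d+\int_0^t\sqrt{2(\rho a^{dd}-\alpha^{dd})}\,dB_s'.
\end{equation*}
For fixed $\omega$, the processes $Y_t^d$ and $M_t+\sqrt{1-\rho}\,B_{\psi_t}$ have the same law. Indeed, each is the sum of $\xi^d(\omega)$ and a centered Gaussian process with independent increments and variance $\int_0^t2\bar a^{dd}ds$.

On $\Omega\times\Omega'$, $M$ is a continuous martingale with $\langle M\rangle=\rho\psi$. By the Dambis--Dubins--Schwarz theorem, $M_t=\sqrt\rho\,W_{\psi_t}$, where $W$ is a Wiener process for the time-changed filtration. (If $\rho=0$, then $M=0$ and $W$ plays no role.) The function $h$ defined by $h(\psi_t,x_d):=\bar F(t,x_d)/(2a^{dd}(t))$ is predictable for this filtration. After changing the time variable, the right side of \eqref{mink} becomes $\bE'\,\cK h(\psi_t,x_d)$.

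We have $2\delta_0\leq d\psi_t/dt\leq2/\delta_0$. Jensen's inequality and Proposition \ref{prop_key}, applied on $\Omega\times\Omega'$, therefore give
\begin{equation*}
\|v\|_{\bL_{p,\theta-p}}\leq N[\cK h]_\lambda\leq N[x^2h]_\lambda\leq N\|F\|_{\bL_{p,\theta+p}}.
\end{equation*}
Lemma \ref{lem_reg} $(i)$ finishes the proof.
\end{proof}

\section{Proof of the main theorems} \label{sec_proof}

\subsection{Proof of Theorems \ref{thm_main} and \ref{thm_dir}}

\begin{proof}[Proof of Theorem \ref{thm_dir}]
Uniqueness for $\lambda\leq1/2$ is part of Theorem \ref{thm_KL}. For $\lambda>1/2$ it follows from that theorem and Lemma \ref{lem_reg} $(iii)$.

To prove existence, apply Lemma \ref{lem_reg} $(ii)$ finitely many times. This gives $z_1\in\cX_\theta^\gamma$ with $(F,G)-\cL z_1\in\cY_\theta^2$. By Lemma \ref{lem_damp}, there is $z_2\in\cX_\theta^2$ with $\cL_\lambda z_2=(F,G)-\cL z_1$. Since $x_d^{-2}z_2\in\bL_{p,\theta+p}$, Lemma \ref{lem_rep} gives $z_3\in\cX_\theta^2$ with $\cL z_3=(K_\lambda a^{dd}x_d^{-2}z_2,0)$. Then $v:=z_1+z_2+z_3$ solves \eqref{dir}, and its norm in $\cX_\theta^{\min\{\gamma,2\}}$ is at most $N\|(F,G)\|_{\cY_\theta^\gamma}$. Now apply Lemma \ref{lem_reg} $(i)$.
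\end{proof}

To pass to the Neumann problem, we consider an equation in which $x_d$ is only a parameter:
\begin{equation} \label{tang}
du=\Big(\sum_{i,j<d}a^{ij}D_{ij}u+\hat f\Big)dt+\Big(\sum_{i<d}\sigma^{ik}D_iu+\hat g^k\Big)dw_t^k,\quad u(0,\cdot)=0.
\end{equation}
Regarded as an equation on $\bR^{d-1}$, it has a unique solution in $\bH_p^2$ for $\hat f\in\bH_p^0$ and $\hat g\in\bH_p^1$, and the solution operator is bounded \cite[Theorems 3.7 and 4.10]{K99}. For $d=1$ the solution is obtained by integration, and tangential derivatives are absent.

\begin{lemma} \label{lem_tang}
(i) Equation \eqref{tang} on $\bR^d_+$ has at most one solution such that $\eta u\in\bigcup_\mu\bH_p^\mu$ for every $\eta=\eta(x_d)\in C_c^\infty(\bR_+)$.

(ii) Let $\gamma,\theta\in\bR$ and $\hat f,\hat g,D_{x'}\hat g\in\bH_{p,\theta}^\gamma$. Then there is a solution with
\begin{equation*}
\sum_{k=0}^2\|D_{x'}^ku\|_{\bH_{p,\theta}^\gamma}\leq N\big(\|\hat f\|_{\bH_{p,\theta}^\gamma}+\|\hat g\|_{\bH_{p,\theta}^\gamma}+\|D_{x'}\hat g\|_{\bH_{p,\theta}^\gamma}\big).
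\end{equation*}
\end{lemma}

\begin{proof}
The equation commutes with multiplication by functions of $x_d$ and with convolutions in $x$.

$(i)$ Suppose the data vanish. Any mollification of $\eta u$ is, for each fixed $x_d$, a solution in $\bH_p^2$ on $\bR^{d-1}$ with zero data. Hence it is zero, and so is $u$. The same argument proves uniqueness in $\bigcup_\mu\bH_p^\mu$ on $\bR^d$.

$(ii)$ We apply the solution operator on $\bR^{d-1}$ for each $x_d$. By Fubini's theorem, this defines a solution operator $\cT$ on $\bR^d$ for which the estimate holds with $\bH_p^0$ in place of $\bH_{p,\theta}^\gamma$. Let $P_n:=(1-e^{2n}\Delta)^{\gamma/2}$ and
\begin{equation*}
u_n:=P_n^{-1}\cT\big(P_n(\zeta_n\hat f),P_n(\zeta_n\hat g)\big).
\end{equation*}
Then $u_n$ solves \eqref{tang} with data $(\zeta_n\hat f,\zeta_n\hat g)$. By uniqueness, $u_n$ vanishes for $x_d$ outside the support of $\zeta_n$, and $\zeta_mu_n=\zeta_nu_m$. So $u:=\sum_nu_n$ is a solution with $\zeta_nu=u_n$. The estimate follows from that for $\cT$ and \eqref{defH}, since $D_{x'}$ commutes with $P_n$ and $\zeta_n$.
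\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_main}]
\textbf{1.} Linear case with $u_0=0$.

By \eqref{maps}, $(D_df,D_dg)\in\cY_\theta^{\gamma+1}$. Let $v\in\cX_\theta^{\gamma+1}$ solve \eqref{dir} with these data. By \eqref{maps} and \eqref{sup}, the norms of $v$ and $D_xv$ in $\bH_{p,\theta}^\gamma$, and of $x_d^{-1}v$ in $\bH_{p,\theta}^{\gamma+1}$, are bounded by the right side of \eqref{main_est}. Let $u$ be given by Lemma \ref{lem_tang} $(ii)$ for
\begin{equation*}
\hat f:=f+2\sum_{i<d}a^{id}D_iv+a^{dd}D_dv,\qquad\hat g^k:=g^k+\sigma^{dk}v.
\end{equation*}
Both $D_du$ and $v$ solve \eqref{tang} with data $(D_d\hat f,D_d\hat g)$. Hence $D_du=v$ by Lemma \ref{lem_tang} $(i)$. It follows that $u$ solves \eqref{maineq} and satisfies \eqref{main_est}.

If $u$ is any solution with zero data, then $D_du\in\cX_\theta^{\gamma+1}$ and $\cL D_du=0$. So $D_du=0$ by Theorem \ref{thm_dir}, and then $u=0$ by Lemma \ref{lem_tang} $(i)$.

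\textbf{2.} Linear case with general $u_0$.

By the trace method of real interpolation \cite[Section 1.8]{Tr}, there is an $\cF_0$-measurable $z$ with $z(0)=u_0$ and
\begin{equation*}
\bE\int_0^\infty\big(\|z\|_{\widetilde H_{p,\theta}^{\gamma+2}}^p+\|\partial_tz\|_{H_{p,\theta}^\gamma}^p\big)dt\leq N\|u_0\|_{U_{p,\theta}^{\gamma+2}}^p.
\end{equation*}
We apply the first case to $u-z$, whose data are $f+a^{ij}D_{ij}z-\partial_tz$ and $g+\sigma^iD_iz$.

\textbf{3.} Semi-linear case.

Let $\|\cdot\|_{(t)}$ denote the norm of $\frH_{neu}^{\gamma+2}(p,\theta,\min\{\tau,t\})$. Let $\Theta u$ solve the linear problem with data $u_0$, $f(u)$, and $g(u)$. The linear estimate, Assumption \ref{as_semi}, and \eqref{sup} give
\begin{equation*}
\|\Theta u-\Theta u'\|_{(t)}^p\leq N\varepsilon\|u-u'\|_{(t)}^p+NN_\varepsilon\int_0^t\|u-u'\|_{(s)}^pds.
\end{equation*}
Choose $\varepsilon$ small and then $K$ large. Then $\Theta$ is a contraction with constant $1/2$ in the equivalent norm $\sup_{t\leq T}e^{-Kt}\|\cdot\|_{(t)}$. Its fixed point is the unique solution, and in this norm it is at most twice as large as $\Theta0$. This gives \eqref{main_est}.
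\end{proof}

\subsection{Proof of Theorem \ref{thm_sharp}}

$(i)$ After a linear change of time, $2a^{dd}=1$. For $L\geq3$, choose $f\in C_c^\infty(\overline{\bR^d_+})$ with
\begin{equation} \label{fchoice}
D_df\geq0\ \text{ in }\bR^d_+,\qquad D_df\geq1\ \text{ for }x\in\bR^d_+,\ |x|\leq L.
\end{equation}
Let $v$ be given by \eqref{rep} with $F=D_df$. For fixed $t$, the process $\widehat Y_s:=Y_t-Y_{t-s}$ is of the type considered in Lemma \ref{lem_exp} $(ii)$. Let $\widehat A_s(x_d)$ be the event that $x_d+\widehat Y^d$ stays positive on $[0,s]$. Then
\begin{equation} \label{repconst}
v(t,x)=\int_0^t\tE\big[D_df(x+\widehat Y_s)\,1_{\widehat A_s(x_d)}\big]ds.
\end{equation}
If $|x|\leq1$, then $D_df(x+\widehat Y_s)\geq1-(L-1)^{-n}|\widehat Y_s|^n$ on $\widehat A_s(x_d)$. We keep only $s\in[t/2,t]$, where $\widehat A_s(x_d)\supset\widehat A_t(x_d)$, and use Lemma \ref{lem_exp}. For $t\in[T/2,T]$ this gives
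\begin{equation*}
\|v(t,x)\|_{L_p(\Omega)}\geq\frac t2q_p(x_d/\sqrt t)-N(L-1)^{-n}q_p(x_d)\geq cq_p(x_d),
\end{equation*}
provided $L$ is large enough. By \eqref{twosided}, whenever $\lambda\geq\lambda_p$,
\begin{equation} \label{blow}
\|v\|_{\bL_{p,\theta-p}}^p\geq c\int_0^{1/2}x_d^{\lambda_p-1-\lambda}dx_d=\infty.
\end{equation}

Let $\theta$ be as in $(i)$, and suppose that $\cL z=(D_df,0)$ for some $z\in\cX_\theta^\mu$ and some $\mu$. Since $d-1<\theta<\theta_0$, Lemma \ref{lem_reg} $(iii)$ gives $z\in\cX_\theta^2\cap\cX_{\theta_0}^2$. Lemma \ref{lem_rep} and uniqueness at $\theta_0$ then show that $z=v$, which contradicts \eqref{blow}. A solution $u$ of \eqref{maineq} would provide such a function, namely $z=D_du$.

$(ii)$ Let $\mathsf p(t,x)$ be the heat kernel of $\bR^d$.

Suppose $\theta\leq d-1$, that is, $\lambda\geq p$. Take a nonzero $f\in C_c^\infty(\bR^d_+)$ with $f\geq0$, extend it evenly, and put $u^*(t):=\int_0^t\mathsf p(s)*f\,ds$. Then $D_du^*\in\cX_{\theta_0}^2$. If $u$ were a solution, the argument just given would show that $D_du^*=D_du\in\bL_{p,\theta-p}$. But $D_d^2\mathsf p(s,y)>0$ for $y_d^2>2s$, so $D_d^2u^*(t,x',0)>0$ for small $t$. As $x_d^{p-1-\lambda}$ is not integrable at zero, this is a contradiction.

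Suppose $\theta=d-1+p$. Take nonzero $\phi\in C_c^\infty(\bR^{d-1})$ and $\eta\in C_c^\infty((-2,-1))$, and set
\begin{equation*}
u_n(t,x):=t\phi(x')\int_{x_d}^\infty\eta(n^{-1}\log y)\,dy.
\end{equation*}
For each integer $m\geq0$, the functions $u_n$ are bounded in $\bH_{p,\theta}^m$ together with their derivatives in $t$ and $x'$, and $\|D_d^2u_n\|_{\bH_{p,\theta}^m}^p\leq Nn^{1-p}$. So $\partial_tu_n-\Delta u_n$ is bounded in $\bH_{p,\theta}^m$. Estimate \eqref{main_est} and Lemma \ref{lem_reg} $(i)$ would then bound $D_du_n$ in $\bL_{p,\theta-p}$. However, $\|D_du_n\|_{\bL_{p,\theta-p}}^p=cn$.

Finally, suppose $\theta>d-1+p$. For a nonzero $h\in C_c^\infty((0,T)\times\bR^{d-1})$ with $h\geq0$, the single layer potential
\begin{equation*}
u(t,x):=\int_0^t\!\int_{\bR^{d-1}}\mathsf p(s,x'-y',x_d)\,h(t-s,y')\,dy'ds
\end{equation*}
is a nonzero solution of the heat equation with zero initial value. It is smooth up to the boundary and decreases rapidly with all its derivatives. Since $x_d^{\theta-d-p}$ is integrable at zero, $u\in\frH_{neu}^{\gamma+2}(p,\theta,T)$. \qed

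\subsection{Proof of Theorem \ref{thm_bdry}}

We treat the two boundary conditions together.

$(i)$ Here $\lambda=2+\nu p<\lambda_p\leq p$. Let $v$ solve \eqref{dir} with smooth data; in the Neumann case, $v=D_du$. Since $\theta>d-1$, the data belong to $\cY_\theta^\gamma$ for all $\gamma$, and they depend smoothly on translations in $x'$ as elements of these spaces. The solution operator commutes with such translations. Hence $v_k:=D_{x'}^kv\in\cX_\theta^3$ for all $k$, and $x_dD_dv_k\in\cX_\theta^2$. By Lemma \ref{lem_damp} $(i)$ and the Sobolev embedding in $x'$, the random variables
\begin{equation*}
C_k:=\sup_{t\leq T}\int_0^\infty\sup_{x'}\big(|v_k|^p+|x_dD_dv_k|^p\big)x_d^{1-\lambda}dx_d
\end{equation*}
are integrable. For $0<y<z$, H\"older's inequality gives
\begin{equation*}
|v_k(t,x',z)-v_k(t,x',y)|\leq C_k^{1/p}\Big(\int_y^zr^{\frac{\lambda-2}{p-1}-1}dr\Big)^{1-1/p}\leq NC_k^{1/p}(z-y)^\nu,
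\end{equation*}
because $0<\lambda-2\leq p-1$. So $v_k$ has a limit at $x_d=0$. The limit is zero, since $x_d^{1-\lambda}$ is not integrable there. In particular, $|v_k|\leq NC_k^{1/p}x_d^\nu$. The cases $k=0,1$ show that $\bE\sup_t\|v(t)\|^p_{C^\nu(\bR^{d-1}\times[0,R])}<\infty$. This proves the claim for the Dirichlet problem.

In the Neumann case, the same translation argument and \eqref{sup} give $\bE\sup_t\|D_{x'}^ku\|_{L_{p,\theta}}^p<\infty$ for all $k$. By the Sobolev embedding in $x'$ and the bound for $D_dD_{x'}^ku=v_k$, the supremum of $|D_{x'}^ku|$ over $t\leq T$ and $x_d\leq R$ has a finite $p$-th moment. Thus $u$ and $D_{x'}u$ are bounded and Lipschitz in the strip, with the same moment bound. Together with the estimate for $D_du=v$, this proves $(i)$.

$(ii)$ Normalize $2a^{dd}=1$, so that $\xi^d=\sqrt\rho\,W$ for a Wiener process $W$. Take $f$ as in \eqref{fchoice} with $L=3$. For all admissible $\gamma,p,\theta$, the function $v=D_du$ solves \eqref{dir} with data $(D_df,0)$, and so it is given by \eqref{repconst}. Both sides of \eqref{repconst} are continuous in $t$ as distributions. Hence, almost surely, the identity holds for all $t$ and almost all $x$. In particular $v$ does not depend on $\gamma,p,\theta$, so by $(i)$ it is continuous in $x$ and vanishes on the boundary for all $t$.

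Fix $\mu\in(\nu_*,\nu)$. By Lemma \ref{lem_times}, for a dense set of $t$ there are $\delta>0$ and $z_n\downarrow0$ with $Q_\delta^t(z_n)\geq z_n^\mu$. Put $s_n:=(\log z_n)^{-2}$. For large $n$ and $s\leq s_n$ we have $s\leq\delta$ and $|\xi_t-\xi_{t-s}|\leq1/2$, and therefore
\begin{equation*}
\tP(|\widehat Y_s|>1)\leq Ne^{-c/s_n}\leq\tfrac12z_n^\mu.
\end{equation*}
By \eqref{fchoice} and \eqref{repconst}, for $|x'|\leq1$ and $z_n\leq x_d\leq2z_n$,
\begin{equation*}
v(t,x)\geq\int_0^{s_n}\big(Q_\delta^t(z_n)-\tP(|\widehat Y_s|>1)\big)ds\geq\frac{z_n^\mu}{2(\log z_n)^2}.
\end{equation*}
Since $\mu<\nu$ and $v(t,x',0)=0$, the function $v(t,\cdot)$ is not $C^\nu$ near the origin. This proves the claim for both problems. \qed

\end{document}
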